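\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{prob}[thm]{Problem}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\1}{\mathbf 1}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fg}{\mathfrak g}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
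\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\U}{U}
\DeclareMathOperator{\OO}{O}

\begin{document}

\title{Irreducibility and classification of\\ Jones' tensor representations of Higman--Thompson groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By a construction of V.~Jones, every isometry $R\colon \fh \to \fh\otimes\fh$ of Hilbert spaces defines a unitary representation of Thompson's group $V$. Jones raised the problem of the irreducibility of such representations. We solve it for all finite-dimensional $\fh$, and for all Higman--Thompson groups $V_{d,r}$.

First, we compute the commutant. If $R$ has no invariant subspace, then the commutant is generated by the compact group $\Aut(R)$. The representation then decomposes as in Schur--Weyl duality.

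Second, we show that each irreducible summand determines $R$ up to unitary conjugacy. This gives an irreducibility criterion for every finite-dimensional $R$, and a classification of the irreducible representations that arise. Generic isometries yield irreducible representations.

Third, both theorems hold for infinite-dimensional $\fh$ if the transfer operator of $R$ has a stationary density matrix. We use this to decompose Neretin's Gaussian representations of the spheromorphism group of a tree, and all their tensor powers. In particular, their even and odd parts are irreducible.
\end{abstract}

\tableofcontents

\section{Introduction}

We call an isometry $R\colon \fh\to\fh^{\otimes d}$ of Hilbert spaces a {\it vertex}. Applying $R$ to every tensor factor, again and again, leads to an inductive limit
\[ \cH = \varinjlim \big(\fh \to \fh^{\otimes d}\to \fh^{\otimes d^2}\to\cdots\big). \]
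The Higman--Thompson group $V_{d,r}$ acts unitarily on $\cH^{\otimes r}$ by rearranging the branches of the underlying forest. For Thompson's group $V = V_{2,1}$, these {\it tensor representations} were introduced by Jones in \cite[\S 3.1]{Jo18}, as part of his work on continuum limits of quantum spin chains. Brothier and Jones used them to study the Haagerup and Kazhdan properties (\cite{BJ19a}).

In the introduction of \cite{Jo21}, Jones suggests that all the representations defined in \cite{Jo17,Jo18} might be irreducible. The known results are of three kinds. Some cyclic subrepresentations for the subgroup $F\subseteq V$ are quasi-regular, so that their irreducibility is a question about commensurators (\cite{GS17}). For the quantum $\mathrm{SO}(3)$ categories, Jones \cite{Jo21} and, very recently, Aiello \cite{Ai26} showed that certain vacuum vectors generate irreducible representations of $F$. Finally, replacing the tensor product by the direct sum leads to the Pythagorean representations of \cite{BJ19b}, and for these Brothier and Wijesena obtained a classification (\cite{BW23}). We know of no comparable result for the tensor product. Here invariant subspaces and automorphisms of $R$ are two visible sources of reducibility, and we show that for $V_{d,r}$ there are no others.

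Section~\ref{sec:2} describes the representations and the transfer operator of a vertex. We call $R$ {\it simple} if no closed subspace $0\neq \fk\neq\fh$ satisfies $R\fk\subseteq\fk^{\otimes d}$. It is called {\it ergodic} if, in addition, the transfer operator has a stationary density matrix $\sigma$. For finite-dimensional $\fh$, the two notions coincide.

In Section~\ref{sec:3} we prove the Duality Theorem (Theorem~\ref{thm:duality}). For an ergodic vertex, the group $G=\Aut(R)$ is compact, and $G$ and $V_{d,r}$ generate each other's commutants. Thus
\[ \cH^{\otimes r}\cong\bigoplus_{\rho} E_\rho\otimes\cH_\rho, \]
where the $\cH_\rho$ carry irreducible, mutually inequivalent representations of $V_{d,r}$. Here $(\rho,E_\rho)$ runs through the irreducible representations of $G$ with a prescribed value on the scalar operators in $G$, a condition which is void for $d=2$. No distinguished vector is needed. Instead, we exchange a fixed branch of the forest with branches that lie deeper and deeper. The averages of these exchanges converge weakly to $\sigma$, acting on the fixed branch, and the same limit produces partial traces (Proposition~\ref{prop:trace}). This reduces the theorem to invariant theory.

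Section~\ref{sec:4} contains the classification. Each summand $\cH_\rho$ determines the pair $(R,\rho)$ up to isomorphism (Theorem~\ref{thm:rigid}). Theorem~\ref{thm:irred} then decides, for every finite-dimensional vertex, whether its tensor representation is irreducible, and it classifies those that are. For $V$ and $\dim\fh=n$, we find a manifold of dimension $2n^2(n-1)$ of inequivalent irreducible representations (Proposition~\ref{prop:generic}). Since we allow $\fh$ to be graded, the results also apply to Jones' representations built from symmetric tensor categories (Corollary~\ref{cor:cat}). Permutations are essential to the proofs. We do not settle Jones' problem for the subgroups $F$ and $T$, and for $F$ the Duality Theorem is false (Example~\ref{ex:F}).

In Section~\ref{sec:5} we turn to the group of spheromorphisms of a regular tree. Neretin introduced it as a combinatorial analog of the diffeomorphism group of the circle, and he constructed representations in boson Fock spaces from the complementary series (\cite{Ne84,Ne92}). The vacuum generates an irreducible spherical subrepresentation (cf.\ \cite{Ne21}), but to our knowledge the whole Fock space has not been decomposed before. We identify it as the tensor representation of an ergodic vertex on $L^2(\R)$. It follows that its $N$th tensor power has the commutant generated by $\OO(N)$. For $N=1$, there are exactly two irreducible summands (Theorem~\ref{thm:gauss}).

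Two ingredients have well-known ancestors. Weak limits of transpositions are the basic tool of Olshanski and Okounkov for the infinite symmetric group, where their eigenvalues are the Thoma parameters (\cite{Ol90,Ok99}). The reconstruction of a compact group from a tensor category is the theme of Tannaka--Krein and Doplicher--Roberts duality (\cite{DR89}). The form of it that we need is due to Schrijver \cite{Sc08} in finite dimensions, and Appendix~\ref{app} extends it to our setting. Some remaining problems are collected in Section~\ref{sec:6}.

\section{Higman--Thompson groups and their tensor representations}
\label{sec:2}

In Subsection~\ref{subsec:2.1} we recall Jones' construction. We phrase it for a groupoid, because the number of roots will vary in the proofs. Subsection~\ref{subsec:2.2} provides an ergodic theorem for the transfer operator.

\subsection{Preliminaries}
\label{subsec:2.1}

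We fix an integer $d\geq 2$ and put $A:=\{1,\ldots,d\}$. Inner products are linear in the second argument.

\begin{defn} (\cite{Hi74})
For $n\geq1$, let $X_n:=\{1,\ldots,n\}\times A^{\N}$. A {\it ball} is the set of all sequences in $X_n$ with a given non-empty finite prefix. Each ball splits into $d$ balls, its {\it children}. By a {\it partition} of $X_n$ we mean a finite partition into balls, listed in lexicographic order.

Let $\cV(m,n)$ be the set of homeomorphisms $X_m\to X_n$ that map the balls of some partition $P$ onto the balls of some partition $Q$ by replacing prefixes. It is non-empty if and only if $m\equiv n \pmod{d-1}$. The groups $V_{d,r}:=\cV(r,r)$ are the {\it Higman--Thompson groups}. Placing maps side by side defines $g\oplus g'\in\cV(m+m',n+n')$.
\end{defn}

A {\it grading} of a Hilbert space is a selfadjoint unitary $\eps$. A vector $\xi$ has degree $|\xi|\in\{0,1\}$ if $\eps\xi=(-1)^{|\xi|}\xi$. Tensor products are graded by $\eps\otimes\eps$. An operator is {\it even} if it intertwines the gradings and {\it odd} if it does so up to the sign $-1$. The symmetric group acts on tensor powers by {\it signed permutations}, generated by the flips
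\[ \mathsf F(\xi\otimes\eta)=(-1)^{|\xi||\eta|}\,\eta\otimes\xi \]
of adjacent factors. Tensor products of operators are always the ordinary ones, so that $\mathsf F(a\otimes b)=(b\otimes a)\mathsf F$ for even $a,b$. The Introduction describes the case $\eps=\1$. Non-trivial gradings are needed only in Subsection~\ref{subsec:4.3}.

\begin{defn}
A {\it vertex} is an even isometry $R\colon\fh\to\fh^{\otimes d}$, where $\fh\neq0$ is a graded complex Hilbert space.

(a) An {\it isomorphism} from $R$ to $R'$ is an even unitary $u\colon\fh\to\fh'$ with $u^{\otimes d}R=R'u$. We give the group $\Aut(R)$ the strong operator topology. Its center contains $\eps$, and the scalar operators in $\Aut(R)$ form the group $\mu_{d-1}:=\{\zeta\1 : \zeta^{d-1}=1\}$.

(b) A closed graded subspace $\fk\subseteq\fh$ is {\it invariant} if $R\fk\subseteq\fk^{\otimes d}$. The vertex is {\it simple} if $0$ and $\fh$ are its only invariant subspaces.
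\end{defn}

\begin{defn} (Tensor representations, \cite[\S3.1]{Jo18}, \cite{BJ19a})
Let $\cH$ be the Hilbert space inductive limit of the spaces $\cH_k:=\fh^{\otimes d^k}$ along the isometries $R^{\otimes d^k}$. We regard all $\cH_k$, and in particular $\fh=\cH_0$, as subspaces of $\cH$. We write $p$ for the projection onto $\fh$ and $\1_n$ for the identity of $\cH^{\otimes n}$.

The identifications $\cH_{k+1}=\cH_k^{\otimes d}$ combine to an even unitary
\[ U\colon\cH\to\cH^{\otimes d}\quad\mbox{ with }\quad U|_\fh=R. \]
Every partition $P$ of $X_m$ arises from the coarsest one by splitting balls. Applying $U$ to the corresponding tensor factors yields a unitary $U_P\colon\cH^{\otimes m}\to\cH^{\otimes|P|}$. For $g\in\cV(m,n)$ with partitions $P,Q$, we put
\begin{equation}\label{eq:pi}
\pi(g):=U_Q^*\,\tau\, U_P\colon\cH^{\otimes m}\to\cH^{\otimes n},
\end{equation}
where $\tau$ is the signed permutation given by the bijection $P\to Q$. Since $U$ is even, this operator does not change when $P$ is refined. It follows that
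\[ \pi(gg')=\pi(g)\pi(g')\quad\mbox{ and }\quad \pi(g\oplus g')=\pi(g)\otimes\pi(g'). \]
The restriction of $\pi$ to $V_{d,r}$ is the {\it tensor representation} $(\pi_{R,r},\cH^{\otimes r})$.
\end{defn}

Note that $U$ and all signed permutations are of the form $\pi(g)$. For the partition of $X_1$ into $d^k$ balls of equal size, we write $U_k$ for $U_P$. Then $U_k\cH_k=\fh^{\otimes d^k}$.

An isomorphism $u$ from $R$ to $R'$ induces an even unitary $\Gamma(u)\colon\cH\to\cH'$, equal to $u^{\otimes d^k}$ on $\cH_k$. It satisfies $\Gamma(u)^{\otimes d}U=U'\Gamma(u)$, and therefore
\begin{equation}\label{eq:gamma}
\Gamma(u)^{\otimes n}\pi(g)=\pi'(g)\Gamma(u)^{\otimes m}\quad\mbox{ for }\quad g\in\cV(m,n).
\end{equation}
In particular, $\Aut(R)$ has a continuous unitary representation on each $\cH^{\otimes n}$, and all $\pi(g)$ are intertwiners.

\subsection{The transfer operator}
\label{subsec:2.2}

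We write $x_{(i)}$ for an operator $x$ acting on the $i$th factor of a tensor power.

\begin{defn}
The {\it transfer operator} of a vertex $R$ is the normal unital positive map
\[ \Phi\colon B(\fh)\to B(\fh),\qquad \Phi(x):=\frac1d\sum_{i=1}^dR^*x_{(i)}R. \]
A density matrix $\sigma$ on $\fh$ is {\it stationary} if it is even and $\tr(\sigma\Phi(x))=\tr(\sigma x)$ for all $x$. We call $R$ {\it ergodic} if it is simple and has a stationary density matrix.
\end{defn}

If $\dim\fh<\infty$, then the even density matrices form a compact convex set, which is preserved by the adjoint of $\Phi$. So a stationary one exists, and every finite-dimensional simple vertex is ergodic. The next lemma adapts standard arguments on quantum Markov chains (\cite{EH78,Fr78}).

\begin{lem}\label{lem:erg}
A vertex is ergodic if and only if it has exactly one stationary density matrix $\sigma$, and $\sigma$ is injective. In this case
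\begin{equation}\label{eq:ces}
\frac1n\sum_{j=0}^{n-1}\Phi^j(x)\to\tr(\sigma x)\1\quad\mbox{ weakly, for every even } x\in B(\fh).
\end{equation}
\end{lem}

\begin{proof}
Suppose first that $\sigma$ is stationary and injective, and that $x=x^*$ satisfies $\Phi(x)=x$. Then
\[ \Phi(x^2)-x^2=\frac1d\sum_{i=1}^d(x_{(i)}R-Rx)^*(x_{(i)}R-Rx) \]
is positive and is annihilated by $\tr(\sigma\,\cdot)$. Hence
\begin{equation}\label{eq:fix}
x_{(i)}R=Rx\quad\mbox{ for }\quad i=1,\ldots,d.
\end{equation}

Let $R$ be ergodic, $\sigma$ be stationary, and $q$ be the support projection of $\sigma$. From $\tr(\sigma\Phi(\1-q))=0$ we get $(\1-q)_{(i)}Rq=0$ for all $i$. So $q\fh$ is invariant, and $\sigma$ is injective. If $x$ is an even selfadjoint fixed point of $\Phi$, then \eqref{eq:fix} passes to its spectral projections, whose ranges are therefore invariant. Thus all even fixed points are scalar. Every weak cluster point of the bounded sequence in \eqref{eq:ces} is an even fixed point on which $\tr(\sigma\,\cdot)$ takes the value $\tr(\sigma x)$. This proves \eqref{eq:ces}, which in turn implies that $\sigma$ is unique.

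Conversely, let $\sigma$ be unique and injective, and let $q\neq0$ project onto an invariant subspace. Then $\Phi(q)q=q$, so that $\Phi(q)\geq q$, and stationarity gives $\Phi(q)=q$. By \eqref{eq:fix}, we have $\Phi(qxq)=q\Phi(x)q$ for all $x$. Hence a multiple of $q\sigma q$ is stationary, which forces $q=\1$.
\end{proof}

\section{The commutant of a tensor representation}
\label{sec:3}

Throughout this section, $R$ is an ergodic vertex with stationary density matrix $\sigma$, and $G:=\Aut(R)$. Operators between tensor powers of $\fh$ are extended by zero to the tensor powers of $\cH$. In Subsection~\ref{subsec:3.1} we construct $\sigma$, $R$ and partial traces from the operators $\pi(g)$, at the price of some idle tensor factors. In Subsection~\ref{subsec:3.2} we apply invariant theory and remove these factors again.

\subsection{Partial traces as weak limits}
\label{subsec:3.1}

\begin{defn}
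For $m,n\geq1$, let $\cM(m,n)$ be the $\sigma$-weakly closed linear span of $\pi(\cV(m,n))$. For $m,n\geq0$, we put
\[ \cC(m,n):=\{a\in B(\cH^{\otimes m},\cH^{\otimes n}) : \1_k\otimes a\in\cM(k+m,k+n)\mbox{ for some }k\geq1\}. \]
\end{defn}

The family $\cM$ is stable under composition, adjoints and tensoring with identities on either side. By the Bicommutant Theorem, $\cM(r,r)=\pi_{R,r}(V_{d,r})''$.

\begin{lem}\label{lem:C}
If $a\in\cC(m,n)$, then $\1_k\otimes a\in\cM(k+m,k+n)$ for every $k\geq1$. The $\cC(m,n)$ are $\sigma$-weakly closed subspaces. The family $\cC$ contains $\cM$ and is stable under composition, adjoints and tensor products.
\end{lem}

\begin{proof}
The condition $\1_k\otimes a\in\cM$ passes from $k$ to $k+1$. For $k\geq d$, it also passes from $k$ to $k-d+1$, by conjugating the first $d$ factors with $U$. This proves the first assertion. The others follow from the corresponding properties of $\cM$ and the $\sigma$-weak continuity of $a\mapsto\1_k\otimes a$.
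\end{proof}

Let $\tau_i$ be the signed permutation of $\cH^{\otimes d}$ that moves the $i$th factor to the last place and keeps the order of the others. We define a unital positive map
\[ \Lambda\colon B(\cH)\to B(\cH),\qquad \Lambda(x):=\frac1d\sum_{i=1}^dU^*\tau_i^*(\1_{d-1}\otimes x)\tau_iU. \]

\begin{lem}\label{lem:Lambda}
For every $x\in B(\cH)$, we have $\frac1n\sum_{j=0}^{n-1}\Lambda^j(x)\to\tr(\sigma x)\1$ weakly.
\end{lem}

\begin{proof}
If $x$ is odd and selfadjoint, then the selfadjoint operators
\[ \tau_i^*(\1_{d-1}\otimes x)\tau_i=\1_{i-1}\otimes x\otimes\eps^{\otimes(d-i)} \]
anticommute pairwise. So the square of their sum is the sum of their squares, and $\|\Lambda(x)\|\leq d^{-1/2}\|x\|$. As $\Lambda(x)$ is again odd and selfadjoint, $\Lambda^j(x)\to0$. Since $\tr(\sigma x)=0$, this settles the odd case.

For even $y$, no signs occur, and induction on $l$ gives
\begin{equation}\label{eq:Lambdal}
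\Lambda^l(y)=d^{-l}\sum_{i=1}^{d^l}U_l^*\,y_{(i)}\,U_l.
\end{equation}
Write $y^0\in B(\fh)$ for the compression of $y$ to $\fh$. From $U|_\fh=R$ we obtain $\Lambda(y)^0=\Phi(y^0)$. Now let $x$ be even and $\xi,\xi'\in\cH_l$. Then $U_l\xi$ and $U_l\xi'$ lie in $\fh^{\otimes d^l}$, so that \eqref{eq:Lambdal}, applied to $y=\Lambda^j(x)$, yields
\[ \la\xi',\Lambda^{l+j}(x)\xi\ra=d^{-l}\sum_{i=1}^{d^l}\big\la U_l\xi',\Phi^j(x^0)_{(i)}U_l\xi\big\ra. \]
By \eqref{eq:ces}, the Ces\`aro means in $j$ converge to $\tr(\sigma x)\la\xi',\xi\ra$. The assertion follows because $\bigcup_l\cH_l$ is dense and $\|\Lambda^j(x)\|\leq\|x\|$.
\end{proof}

For $a\in B(\cH^{\otimes(1+m)},\cH^{\otimes(1+n)})$, $\eta\in\cH^{\otimes m}$ and $\eta'\in\cH^{\otimes n}$, we define $a_{\eta',\eta}\in B(\cH)$ and the {\it weighted partial trace} $\tr_\sigma(a)\in B(\cH^{\otimes m},\cH^{\otimes n})$ by
\[ \la\xi',a_{\eta',\eta}\,\xi\ra=\la\xi'\otimes\eta',a(\xi\otimes\eta)\ra\quad\mbox{ and }\quad \la\eta',\tr_\sigma(a)\eta\ra=\tr(\sigma a_{\eta',\eta}). \]

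\begin{prop}\label{prop:trace} {\rm(Stability under partial traces)}
If $a\in\cC(1+m,1+n)$, then $\tr_\sigma(a)\in\cC(m,n)$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:C}, the space $\cC(1+m,1+n)$ is invariant under the contraction
\begin{equation}\label{eq:tildeLambda}
\tilde\Lambda(a):=\frac1d\sum_{i=1}^d(U^*\tau_i^*\otimes\1_n)(\1_{d-1}\otimes a)(\tau_iU\otimes\1_m).
\end{equation}
We have $\tilde\Lambda(a)_{\eta',\eta}=\Lambda(a_{\eta',\eta})$. So Lemma~\ref{lem:Lambda} shows that the Ces\`aro means of the bounded sequence $\tilde\Lambda^j(a)$ converge weakly to $\1_1\otimes\tr_\sigma(a)$. This operator therefore lies in $\cC$. By the definition of $\cC$, so does $\tr_\sigma(a)$.
\end{proof}

We apply this to the flip $\mathsf F\in\cC(2,2)$. Choose a homogeneous orthonormal basis $(e_j)$ of $\fh$ with $\sigma e_j=\sigma_je_j$. For homogeneous $\eta$, we find
\[ \la\eta',\tr_\sigma(\mathsf F)\eta\ra=\sum_j\sigma_j(-1)^{|e_j||\eta|}\la e_j,\eta\ra\la\eta',e_j\ra=\la\eta',\eps\sigma\eta\ra. \]
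Hence
\begin{equation}\label{eq:flip}
\eps\sigma=\tr_\sigma(\mathsf F)\in\cC(1,1).
\end{equation}
For $t\neq0$, let $\fh_t$ be the $t$-eigenspace of $\eps\sigma$ and $p_t$ be the projection onto it. These spaces are finite-dimensional, even for $t>0$, and odd for $t<0$. Their Hilbert direct sum is $\fh$, because $\sigma$ is injective on $\fh$.

We use the notation of Appendix~\ref{app} for this decomposition. Thus $K=\prod_t\U(\fh_t)$, a {\it block} of an operator is its compression by tensor products of the $p_t$, and $\cT(m,n)$ is the span of all blocks of operators $\fh^{\otimes m}\to\fh^{\otimes n}$. We put
\[ \cA(m,n):=\cT(m,n)\cap\cC(m,n). \]

\begin{lem}\label{lem:A}
The family $\cA$ contains $\cT^K$ and all blocks of $R$. It is stable under composition, tensor products, adjoints and the ordinary partial trace $\tr_1$ over the first factor.
\end{lem}

\begin{proof}
Since $\cC(1,1)$ is a von Neumann algebra, \eqref{eq:flip} implies that it contains all $p_t$, and hence $p=\sum_tp_t$. So $R=Up$ and its blocks lie in $\cC$. On $\fh_{t_1}\otimes\cdots\otimes\fh_{t_n}$, a signed permutation differs from the ordinary one by a sign, which depends only on the permutation and the $t_i$. Therefore $\cT^K\subseteq\cA$ by Lemma~\ref{lem:SW}. For $a\in\cA(1+m,1+n)$, we have the finite sum
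\begin{equation}\label{eq:tr1}
\tr_1(a)=\sum_t|t|^{-1}\tr_\sigma\big((p_t\otimes\1_n)a\big),
\end{equation}
which lies in $\cC$ by Proposition~\ref{prop:trace}. The remaining operations preserve both $\cT$ and $\cC$.
\end{proof}

\subsection{The Duality Theorem}
\label{subsec:3.2}

For $u\in G$, we have $\Phi(uxu^*)=u\Phi(x)u^*$. By the uniqueness of $\sigma$, the operator $u$ commutes with $\eps\sigma$. So $G$ is the subgroup of $K$ that fixes all blocks of $R$, and in particular $G$ is compact.

\begin{lem}\label{lem:occur}
Every irreducible representation of $G$ occurs in $\fh^{\otimes n}$ for some $n\geq1$.
\end{lem}

\begin{proof}
We write $\prec$ for containment of representations.

{\bf Step 1:} We claim that, for any two irreducible $\rho,\rho'\prec\fh$, there is an $n\geq1$ with $\rho\prec\rho'\otimes\fh^{\otimes n}$. Fix $\rho$, let $S$ be the set of those $\rho'$ for which this holds, and let $\fk$ be the closed sum of the isotypic components $\fh[\rho']$, $\rho'\in S$. It is graded because $\eps\in G$. The intertwiner $R$ maps $\fh[\rho']$ into the closed sum of the spaces $\fh[\rho_1]\otimes\cdots\otimes\fh[\rho_d]$ with $\rho'\prec\rho_1\otimes\cdots\otimes\rho_d$. If $\rho'\in S\cup\{\rho\}$, then all these $\rho_i$ lie in $S$. So $\fk$ is invariant and non-zero, and $\fk=\fh$.

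{\bf Step 2:} Taking $\rho'=\rho$, we find an irreducible $\eta\prec\fh^{\otimes n}$ with $\rho\prec\rho\otimes\eta$, i.e., $\eta\prec\overline\rho\otimes\rho$. Thus $\chi:=\det\eta$ is a character of the compact Lie group $L:=\rho(G)$, and it is trivial on the scalar operators in $L$. Its differential is $\Ad(L)$-invariant, and by Schur's Lemma the $\Ad(L)$-average of any element of the Lie algebra of $L$ is scalar. So the differential vanishes, and $\chi$ has finite order. Since $\chi\prec\eta^{\otimes\dim\eta}$, the trivial representation occurs in $\fh^{\otimes k}$ for some $k\geq2$.

{\bf Step 3:} By Step 2, some irreducible $\rho_0\prec\fh$ satisfies $\overline{\rho_0}\prec\fh^{\otimes(k-1)}$. For any irreducible $\rho\prec\fh$, Step 1 gives $\rho_0\prec\rho\otimes\fh^{\otimes n}$, and hence $\overline\rho\prec\overline{\rho_0}\otimes\fh^{\otimes n}\prec\fh^{\otimes(k-1+n)}$. So the matrix coefficients of the irreducible subrepresentations of the $\fh^{\otimes n}$, $n\geq1$, span a unital $*$-subalgebra of $C(G)$. It separates points, hence is dense, and the orthogonality relations imply the lemma.
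\end{proof}

Let $\hat G_r$ be the set of classes of irreducible representations $(\rho,E_\rho)$ of $G$ with $\rho(\zeta\1)=\zeta^r\1$ for $\zeta\1\in\mu_{d-1}$.

\begin{thm}\label{thm:duality} {\rm(Duality Theorem)}
Let $R$ be an ergodic vertex and $r\geq1$. Then $G=\Aut(R)$ is compact, and the following assertions hold:
\begin{itemize}
\item[\rm(a)] The commutant of $\pi_{R,r}$ is the von Neumann algebra generated by the operators $\Gamma(u)^{\otimes r}$, $u\in G$.
\item[\rm(b)] With $\cH_\rho:=\Hom_G(E_\rho,\cH^{\otimes r})$, we have
\[ \cH^{\otimes r}\cong\bigoplus_{\rho\in\hat G_r}E_\rho\otimes\cH_\rho. \]
The representations $(\pi_{R,\rho},\cH_\rho)$ of $V_{d,r}$, $\rho\in\hat G_r$, are non-zero, irreducible and mutually inequivalent.
\end{itemize}
\end{thm}

\begin{proof}
{\bf Step 1:} By \eqref{eq:gamma}, all elements of $\cM$, and hence of $\cC$, are $G$-intertwiners. As $\cA$ contains the blocks of $R$, the subgroup of $K$ that fixes $\cA$ pointwise is exactly $G$. Lemma~\ref{lem:A} and Proposition~\ref{prop:schrijver} now give $\cA=\cT^G$.

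{\bf Step 2:} We show that $\cC(m,n)=\Hom_G(\cH^{\otimes m},\cH^{\otimes n})$ for $m,n\geq0$. A $G$-intertwiner between tensor powers of $\fh$ is the weak limit of its compressions to the tensor powers of finite sums of the $\fh_t$. These lie in $\cT^G$, so it belongs to $\cC$. Now let $a\colon\cH^{\otimes m}\to\cH^{\otimes n}$ be any $G$-intertwiner, and let $q_l$ be the projection onto $\cH_l$. Then
\[ q_l^{\otimes n}a\,q_l^{\otimes m}=(U_l^*)^{\otimes n}\,b\,U_l^{\otimes m} \]
for a $G$-intertwiner $b\colon\fh^{\otimes md^l}\to\fh^{\otimes nd^l}$. These operators lie in $\cC$, are bounded by $\|a\|$, and converge strongly to $a$.

{\bf Step 3:} By Lemma~\ref{lem:occur}, there is a $G$-fixed unit vector $\xi\in\fh^{\otimes k}$ with $k\geq1$. Step 2 shows that $\xi\in\cC(0,k)$, so that $\1_r\otimes\xi\in\cM(r,r+k)$ by Lemma~\ref{lem:C}. Let $a\in B(\cH^{\otimes r})$ commute with $G$. Then $\1_k\otimes a\in\cM$ for the same reason. Since $\eps\in G$, the operator $a$ is even, and conjugation with a signed permutation gives $a\otimes\1_k\in\cM$. Therefore
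\[ a=(\1_r\otimes\xi)^*(a\otimes\1_k)(\1_r\otimes\xi)\in\cM(r,r). \]
So $\pi_{R,r}(V_{d,r})''$ is the commutant of $G$, which is (a).

{\bf Step 4:} In the isotypic decomposition for $G$, the commutant of $G$ is $\bigoplus_\rho\1\otimes B(\cH_\rho)$. So the non-zero $\cH_\rho$ are irreducible and mutually inequivalent. If $\cH_\rho\neq0$, then $\rho\in\hat G_r$, because $\Gamma(\zeta\1)=\zeta\1$ for $\zeta^{d-1}=1$. Conversely, any $\rho\in\hat G_r$ occurs in some $\fh^{\otimes n}$, $n\geq1$, by Lemma~\ref{lem:occur}. Evaluation on $\mu_{d-1}$ shows that $n\equiv r\pmod{d-1}$. So there is a $g\in\cV(n,r)$, and $\pi(g)$ carries $\rho$ into $\cH^{\otimes r}$.
\end{proof}

\section{Irreducibility and equivalence}
\label{sec:4}

We now compare different vertices. Subsection~\ref{subsec:4.1} shows that an ergodic vertex can be recovered from any one of its irreducible summands. Subsection~\ref{subsec:4.2} treats all finite-dimensional vertices, and Subsection~\ref{subsec:4.3} translates the results to tensor categories.

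\subsection{Recovering the vertex}
\label{subsec:4.1}

\begin{thm}\label{thm:rigid} {\rm(Equivalence Theorem)}
Let $R$ and $R'$ be ergodic vertices. If there is a non-zero intertwiner from $\pi_{R,r}$ to $\pi_{R',r}$, then $R\cong R'$. The representations $\pi_{R,\rho}$ and $\pi_{R',\rho'}$ of $V_{d,r}$ are equivalent if and only if some isomorphism $u$ from $R$ to $R'$ satisfies $\rho\cong\rho'(u\cdot u^{-1})$.
\end{thm}

\begin{proof}
We run the arguments of Subsection~\ref{subsec:3.1} for both vertices at once. Let $\hat\cM(m,n)$ be the $\sigma$-weakly closed span of the pairs $(\pi(g),\pi'(g))$, $g\in\cV(m,n)$. Let $\hat\cC(m,n)$ consist of the pairs $(a,a')$ with $(\1_k\otimes a,\1_k\otimes a')\in\hat\cM$ for some $k\geq1$. With componentwise operations, Lemma~\ref{lem:C} holds for $\hat\cC$, with the same proof. The pairs $(U,U')$ and $(\tau_i,\tau_i)$ lie in $\hat\cM$, so applying \eqref{eq:tildeLambda} in both components preserves $\hat\cC$. Passing to the limit, we get
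\begin{equation}\label{eq:pair}
(a,a')\in\hat\cC(1+m,1+n)\quad\Longrightarrow\quad\big(\tr_\sigma(a),\tr_{\sigma'}(a')\big)\in\hat\cC(m,n).
\end{equation}
In particular, the von Neumann algebra $\hat\cC(1,1)$ contains $(\eps\sigma,\eps'\sigma')$, and hence $(p_t,p_t')$ for every $t\neq0$. It follows that $(p,p')$ and $(R,R')$ lie in $\hat\cC$. By \eqref{eq:tr1} and \eqref{eq:pair}, we may also take ordinary partial traces of pairs in $\hat\cC$ that consist of finitely many blocks.

Let $S\neq0$ be an intertwiner. Then $Sa=a'S$ for all $(a,a')\in\hat\cM(r,r)$. If $(c,c')\in\hat\cC(0,0)$, then $(c\1_r,c'\1_r)\in\hat\cM(r,r)$. Therefore
\begin{equation}\label{eq:scalar}
(c,c')\in\hat\cC(0,0)\quad\Longrightarrow\quad c=c'.
\end{equation}
For the traces of $(p_t,p'_t)$, this gives $\dim\fh_t=\dim\fh_t'$. After replacing $R'$ by an isomorphic vertex, we may thus assume that $\fh=\fh'$ and $\fh_t=\fh'_t$ for all $t$.

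As in the proof of Lemma~\ref{lem:A}, we now have $(w,w)\in\hat\cC$ for all $w\in\cT^K$. Let $b_1,\ldots,b_k$ be blocks of $R$ or $R^*$, and let $b_1',\ldots,b_k'$ be the corresponding blocks for $R'$. Then $(b_i,b_i')\in\hat\cC$, so \eqref{eq:scalar} implies
\[ \tr\big(w^*(b_1\otimes\cdots\otimes b_k)\big)=\tr\big(w^*(b'_1\otimes\cdots\otimes b'_k)\big) \]
for all $w\in\cT^K$ of the appropriate type. By Lemma~\ref{lem:orbits}, some $u\in K$ is an isomorphism from $R$ to $R'$.

The second assertion follows from the first, \eqref{eq:gamma} and Theorem~\ref{thm:duality}(b).
\end{proof}

\subsection{Finite-dimensional vertices}
\label{subsec:4.2}

Let $\fk\neq0$ be an invariant subspace of a vertex $R$, with projection $q$. The inductive limit $\cH(\fk)$ of the vertex $R|_\fk$ is a closed subspace of $\cH$ with $U\cH(\fk)=\cH(\fk)^{\otimes d}$. So $\cH(\fk)^{\otimes r}$ is a subrepresentation of $\pi_{R,r}$.

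We call $\fk$ {\it absorbing} if $\cH(\fk)=\cH$. This is equivalent to $\fh\subseteq\cH(\fk)$, and it can be tested within $B(\fh)$. Indeed, for $\Psi(x):=R^*x^{\otimes d}R$, the operator $\Psi^l(q)$ is the compression to $\fh$ of the projection onto $\fk^{\otimes d^l}\subseteq\cH_l$. Hence
\[ \fk\mbox{ is absorbing}\quad\Longleftrightarrow\quad\Psi^l(q)\to\1\mbox{ strongly}. \]

\begin{thm}\label{thm:irred} {\rm(Classification of the irreducible tensor representations)}
Let $R$ be any vertex with $\dim\fh<\infty$, and let $\fk$ be a minimal non-zero invariant subspace. Then $\pi_{R,r}$ is irreducible if and only if $\fk$ is absorbing and $\Aut(R|_\fk)=\mu_{d-1}$.

The map $R\mapsto\pi_{R,r}$ induces a bijection from the isomorphism classes of finite-dimensional simple vertices with $\Aut(R)=\mu_{d-1}$ onto the equivalence classes of irreducible tensor representations of $V_{d,r}$ that come from finite-dimensional vertices.
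\end{thm}

\begin{proof}
If $\fk$ is not absorbing, then $\cH(\fk)^{\otimes r}$ is a proper non-zero subrepresentation. If it is absorbing, then $\pi_{R,r}$ is the tensor representation of $R|_\fk$. This vertex is simple and finite-dimensional, hence ergodic. By Theorem~\ref{thm:duality}(a), the representation is irreducible if and only if all $\Gamma(u)^{\otimes r}$, $u\in\Aut(R|_\fk)$, are scalar, which means that all $u$ are scalar. This proves the criterion and the surjectivity. The injectivity follows from Theorem~\ref{thm:rigid}.
\end{proof}

\begin{prop}\label{prop:generic} {\rm(Generic vertices)}
Let $\fh=\C^n$ be trivially graded. The simple vertices with $\Aut(R)=\mu_{d-1}$ form a dense open set of isometries $\fh\to\fh^{\otimes d}$. Their isomorphism classes form a real manifold of dimension $2n^2(n^{d-1}-1)$, which parametrizes mutually inequivalent irreducible representations of $V_{d,r}$.
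\end{prop}

\begin{proof}
We begin with an example. Let $S$ be a diagonal unitary with distinct eigenvalues and $\tr S\neq0$. Let $e$ be a unit vector without zero coordinates, so that $e$ is cyclic for $S$. Put $Rx:=Sx\otimes e^{\otimes(d-1)}$. A non-zero invariant subspace contains $e$ and is $S$-invariant, so $R$ is simple. For $u\in\Aut(R)$, we find $ue=\zeta e$ and $\zeta^{d-1}uSu^{-1}=S$ for some scalar $\zeta$. Taking traces gives $\zeta^{d-1}=1$. So $u$ commutes with $S$, and $u=\zeta\1$.

The isometries form a connected real analytic manifold of dimension $2n^{d+1}-n^2$. A subspace is invariant if and only if it is preserved by all operators $\fh\to\fh$ obtained by pairing $d-1$ of the output factors of $R$ with basis vectors. By Burnside's Theorem, $R$ is therefore simple if and only if some $n^2$ monomials in these operators are linearly independent. This condition is open. It is dense by analyticity, since it holds in the example.

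The group $\U(n)/\mu_{d-1}$ acts on the isometries by $R\mapsto u^{\otimes d}Ru^{-1}$, and the example has trivial stabilizer. By the Principal Orbit Theorem, the action is free on a dense open subset. The quotient of the intersection of the two open sets is a manifold of dimension $2n^{d+1}-2n^2$, and Theorem~\ref{thm:irred} applies.
\end{proof}

For $d=2$ and $\eps=\1$, the map $R^*$ is a multiplication on $\fh$. A subspace $\fk$ is invariant if and only if $\fk^\bot$ is an ideal, and $\Aut(R)$ is the group of unitary algebra automorphisms.

\begin{ex}
(a) Jones' edge coloring vertex on $\C^3$ is given by
\[ Re_i=\tfrac1{\sqrt2}(e_j\otimes e_k+e_k\otimes e_j)\quad\mbox{ for }\quad\{i,j,k\}=\{1,2,3\}. \]
Its matrix coefficients are related to the Four Color Theorem (\cite[\S3.1]{Jo18}). Up to a factor, the multiplication is $e_je_k=e_i$, $e_i^2=0$. For $x=\sum_ix_ie_i$ and $i\neq j$, we have $e_i(e_jx)=x_ie_j$, so the algebra is simple. Automorphisms permute the coordinate axes, which form the set $\{x : x^2=0\}$. The diagonal ones are the sign changes of determinant $1$. Hence $\Aut(R)\cong S_4$. The representation of $V$ thus contains exactly five inequivalent irreducible representations, with multiplicities $1,1,2,3,3$.

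(b) Let $\fg$ be a compact simple Lie algebra, and let $\fh=\fg_\C$ carry the invariant inner product. By Schur's Lemma, a multiple $R$ of the adjoint of the Lie bracket is an isometry. It is simple, and $\Aut(R)=\Aut(\fg)$. So the dual of the compact group $\Aut(\fg)$ embeds into the unitary dual of $V$.
\end{ex}

\begin{ex}\label{ex:F} (Restriction to $F$)
On $\C^4$, consider the vertex
\[ Re_1=e_1\otimes e_3,\quad Re_2=e_2\otimes e_4,\quad Re_3=e_2\otimes e_3,\quad Re_4=e_1\otimes e_4. \]
Pairing the second output factor with $e_3$ or $e_4$, twice in succession, shows that a non-zero invariant subspace contains $e_1$ or $e_2$. It then contains all $e_i$. So $R$ is simple, and $\pi_{R,1}$ is a direct sum of irreducible representations of $V$.

For a binary tree $P$, the vector $U_Pe_1$ is a basis tensor, labeled by a word in $1,2,3,4$. Left children carry $1$ or $2$, and right children carry $3$ or $4$. Two consecutive leaves are siblings exactly when the first is a left child and the second a right child, and their labels determine that of the parent. By induction, the word determines $P$. Therefore $\la e_1,\pi(g)e_1\ra=0$ for all $g\neq1$ in the order-preserving subgroup $F$. The restriction to $F$ thus contains the regular representation, which has no irreducible subrepresentation.
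\end{ex}

\subsection{Symmetric tensor categories}
\label{subsec:4.3}

Jones' construction applies to any isometry $R\colon X\to X^{\otimes d}$ in a symmetric $C^*$-tensor category. For every object $Y$, it yields a representation $\pi_R^Y$ of $V_{d,r}$ on the Hilbert space inductive limit of the spaces $\Hom(Y,X^{\otimes rd^k})$.

Assume that the category has conjugates, subobjects, direct sums and a simple unit. By the Doplicher--Roberts Theorem (\cite{DR89,Mu07}), it is then equivalent to the category of finite-dimensional unitary representations of a compact group $L$, with the signed flip for the grading by a central element of order at most $2$. So $X$ becomes a graded Hilbert space $\fh$, the morphism $R$ becomes a vertex, and $L$ acts through a homomorphism $L\to G=\Aut(R)$.

\begin{cor}\label{cor:cat}
If this vertex is simple, then $\pi_R^Y$ is the direct sum of the irreducible representations $\pi_{R,\rho}$, $\rho\in\hat G_r$, with multiplicities $\dim\Hom_L(Y,E_\rho)$.
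\end{cor}

\begin{proof}
The representation space is $\Hom_L(Y,\cH^{\otimes r})$. Now use Theorem~\ref{thm:duality}(b).
\end{proof}

\section{Representations of Neretin groups}
\label{sec:5}

The {\it Neretin group} $\cN_{d,r}$ is defined like $V_{d,r}$, except that on each ball the prefix replacement may be combined with an automorphism of the rooted tree with boundary $A^\N$. It is a locally compact group in which the $r$th power of the automorphism group of this tree is open. The group $\cN_{d,d+1}$ is the group of spheromorphisms of the $(d+1)$-regular tree (\cite{Ne92}). In Subsection~\ref{subsec:5.1} we extend tensor representations to these groups, and in Subsection~\ref{subsec:5.2} we decompose Neretin's Gaussian representations.

\subsection{Symmetric vertices}
\label{subsec:5.1}

We call a vertex {\it symmetric} if $\tau R=R$ for all signed permutations $\tau$ of $\fh^{\otimes d}$.

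\begin{prop}\label{prop:neretin}
For a symmetric vertex, $\pi_{R,r}$ extends to a continuous unitary representation of $\cN_{d,r}$. Theorems~{\rm\ref{thm:duality}} and {\rm\ref{thm:rigid}} remain true for these extensions.
\end{prop}

\begin{proof}
An automorphism $k$ of the rooted tree permutes $A^l$, so it acts on $\cH_l$ by a signed permutation. By symmetry, these operators are compatible with the inclusions $\cH_l\subseteq\cH_{l+1}$, and they define an even unitary $\pi(k)$ on $\cH$. If $k$ acts by $k_1,\ldots,k_d$ on the main branches and then permutes them by $\tau$, we have $U\pi(k)U^*=\tau(\pi(k_1)\otimes\cdots\otimes\pi(k_d))$. Hence the extension
\[ \pi(g):=U_Q^*\,\tau\,\big(\pi(k_1)\otimes\cdots\otimes\pi(k_{|P|})\big)U_P \]
of \eqref{eq:pi} is independent of $P$ and multiplicative. It is continuous because the vectors in $\cH_l^{\otimes r}$ have open stabilizers. Since \eqref{eq:gamma} still holds, all the intertwiners for $V_{d,r}$ found in the two theorems are intertwiners for $\cN_{d,r}$.
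\end{proof}

\subsection{The Gaussian representations}
\label{subsec:5.2}

Let $X:=X_{d+1}$ be the boundary of the $(d+1)$-regular tree, and let $\nu$ be its uniform probability measure. We put $\delta(x,y):=d^{-k}$ if the longest common prefix of $x$ and $y$ has length $k$. For $g\in\cN_{d,d+1}$, let $g'(x):=\nu(gB)/\nu(B)$, where $B$ is a sufficiently small ball around $x$.

Fix $0<\lambda<\frac12$. On the space $\cD$ of locally constant real functions on $X$, we consider
\[ b(f_1,f_2):=c\iint\frac{f_1(x)f_2(y)}{\delta(x,y)^{2\lambda}}\,d\nu(x)\,d\nu(y)\quad\mbox{ and }\quad T(g)f:=\big(f\cdot(g')^{\lambda-1}\big)\circ g^{-1}. \]
For automorphisms of the tree, this is the complementary series. The constant $c>0$ is irrelevant and will be fixed below.

For $N\geq1$, let $\gamma$ be the centered Gaussian measure on the space of linear maps $\phi\colon\cD\to\R^N$ whose $N$ components are independent with covariance $b$. The group acts by $g\phi:=\phi\circ T(g)^{-1}$, and $\gamma$ is quasi-invariant (\cite{Ne92}; this is also visible in the next proof). We thus obtain the unitary representation
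\[ \big(\kappa_{\lambda,N}(g)\Theta\big)(\phi):=\Big(\frac{d(g_*\gamma)}{d\gamma}(\phi)\Big)^{1/2}\Theta(g^{-1}\phi)\quad\mbox{ on }\quad L^2(\gamma). \]
It is the $N$th tensor power of $\kappa_{\lambda,1}$, and it commutes with the natural action of $\OO(N)$.

For $\mathbf x=(x_1,\ldots,x_d)\in(\R^N)^d$, let $\mathbf x^0$ be obtained by subtracting the mean $\frac1d\sum_ix_i$ from each entry. On the trivially graded space $\fh=L^2(\R^N)$, we define the symmetric vertex
\[ (R_{\lambda,N}\psi)(\mathbf x):=\psi\Big(d^{\lambda-1}\sum_{i=1}^dx_i\Big)\,\theta(\mathbf x),\qquad\theta(\mathbf x):=c_0\,e^{-|\mathbf x^0|^2/2}, \]
where $c_0>0$ is the constant that makes it isometric.

\begin{lem}\label{lem:model}
There is an $\OO(N)$-equivariant unitary equivalence between $\kappa_{\lambda,N}$ and the tensor representation of $\cN_{d,d+1}$ defined by $R_{\lambda,N}$.
\end{lem}

\begin{proof}
For a ball $B$, put $f_B:=\nu(B)^{\lambda-1}1_B$ and $x_B(\phi):=\phi(f_B)$. If $g$ maps $B$ onto a ball by a tree isomorphism, then $T(g)f_B=f_{gB}$, so that
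\begin{equation}\label{eq:xcov}
x_{gB}(g\phi)=x_B(\phi).
\end{equation}
If $B_1,\ldots,B_d$ are the children of $B$, then $x_B=d^{\lambda-1}\sum_ix_{B_i}$. We put $y_B:=(x_{B_1},\ldots,x_{B_d})^0$.

Let $B$ have a prefix of length $k$, and let $f=\sum_is_if_{B_i}$ with $\sum_is_i=0$. The integral operator with kernel $\delta^{-2\lambda}$ maps $f$ to $m_kf$, where
\[ m_k=\int_{B_1}\big(\delta(x,y)^{-2\lambda}-d^{2\lambda k}\big)\,d\nu(y)\qquad(x\in B_1) \]
is a positive constant times $d^{(2\lambda-1)k}$. As $\|f\|_{L^2}^2=\nu(B_1)^{2\lambda-1}\sum_is_i^2$, we can choose $c$ so that $b(f,f)=\frac12\sum_is_i^2$ for all $B$.

Let $P_0$ be the coarsest partition. The eigenfunctions just found, for different $B$, are orthogonal in $L^2(\nu)$ to each other and to the functions that are constant on the balls of $P_0$. On the latter space $b$ is positive definite as well, by the same computation for functions of mean zero and because $1$ is an eigenfunction with positive eigenvalue. So $(x_B)_{B\in P_0}$ is a non-degenerate Gaussian vector. It is independent of the $y_B$, which are mutually independent with densities proportional to $e^{-|y|^2}$.

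It follows that, for every partition $P$, the vector $x_P:=(x_B)_{B\in P}$ has a positive Gaussian density $\varrho_P$. It is independent of the $y_B$ for which $B$ is contained in a ball of $P$, and together with these it determines $\phi$. We define isometries
\[ J_P\colon\fh^{\otimes|P|}\to L^2(\gamma),\qquad J_P\psi:=(\psi\cdot\varrho_P^{-1/2})(x_P). \]
If $P'$ arises from $P$ by splitting $B$, then $\varrho_{P'}(x_{P'})=\varrho_P(x_P)\,\theta(x_{B_1},\ldots,x_{B_d})^2$. So $J_P$ is the composition of $J_{P'}$ with $R_{\lambda,N}$, applied to the factor $B$. The union of the ranges is dense, so there is a unitary $J\colon\cH^{\otimes(d+1)}\to L^2(\gamma)$ with $JU_P^*=J_P$ on $\fh^{\otimes|P|}$. It is $\OO(N)$-equivariant because the $\varrho_P$ are $\OO(N)$-invariant.

Finally, let $g$ map the balls of $P$ onto those of $Q$ by tree isomorphisms. By \eqref{eq:xcov}, it only permutes the variables $y_B$ below these partitions and their entries. Hence
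\[ \frac{d(g_*\gamma)}{d\gamma}(\phi)=\frac{\varrho_P(x_P(g^{-1}\phi))}{\varrho_Q(x_Q(\phi))}. \]
This gives $\kappa_{\lambda,N}(g)J_P=J_Q\tau$ for all sufficiently fine $P$, which means that $\kappa_{\lambda,N}(g)J=J\pi(g)$.
\end{proof}

\begin{lem}\label{lem:gaussvertex}
The vertex $R_{\lambda,N}$ is ergodic, and $\Aut(R_{\lambda,N})=\mu_{d-1}\times\OO(N)$. Different pairs $(\lambda,N)$ give non-isomorphic vertices.
\end{lem}

\begin{proof}
We write $R:=R_{\lambda,N}=ID$, where $D$ is the unitary dilation with $(D\psi)(x)$ proportional to $\psi(d^{\lambda-1/2}x)$. If $L^2(\R^N)$ is identified with the Fock space over $\C^N$, with vacuum proportional to $e^{-|x|^2/2}$, then $I$ is the second quantization of the isometry $\zeta\mapsto d^{-1/2}(\zeta,\ldots,\zeta)$. In the Bargmann model of entire functions, this reads
\begin{equation}\label{eq:barg}
(If)(w_1,\ldots,w_d)=f\big(d^{-1/2}(w_1+\cdots+w_d)\big).
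\end{equation}

{\bf Step 1:} For $\xi=(\xi_1,\xi_2)\in\R^N\times\R^N$, let $W(\xi):=\exp(i\xi_1\cdot x+\xi_2\cdot\nabla)$ be the Weyl operator. Its vacuum expectation is $e^{-|\xi|^2/4}$. So $I^*W(\xi)_{(i)}I=e^{-(1-1/d)|\xi|^2/4}W(d^{-1/2}\xi)$, and conjugation with $D$ gives
\begin{equation}\label{eq:weyl}
\Phi(W(\xi))=e^{-(1-1/d)|\xi|^2/4}\,W(\beta\xi),\qquad\beta\xi:=(\beta_1\xi_1,\beta_2\xi_2),
\end{equation}
where $\beta_1:=d^{-\lambda}$ and $\beta_2:=d^{\lambda-1}$. Note that $0<\beta_2<\beta_1<1$ and $\beta_1\beta_2=1/d$. Iterating \eqref{eq:weyl} and using continuity at $\xi=0$, we see that a density matrix $\sigma$ is stationary if and only if
\[ \tr(\sigma W(\xi))=e^{-(v_1|\xi_1|^2+v_2|\xi_2|^2)/4}\quad\mbox{ with }\quad v_j:=\frac{1-1/d}{1-\beta_j^2}. \]
At most one density matrix has this property. Moreover,
\begin{equation}\label{eq:v1v2}
v_1v_2=\frac{(1-1/d)^2}{(1-1/d)^2-(\beta_1-\beta_2)^2}>1.
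\end{equation}
Define $s\in(0,1)$ by $\frac{1+s}{1-s}=\sqrt{v_1v_2}$, and let $\mathsf N$ be the number operator. The Gibbs state $(1-s)^Ns^{\mathsf N}$ has the characteristic function $e^{-\sqrt{v_1v_2}\,|\xi|^2/4}$, so its conjugate by a suitable dilation is stationary. It is injective, and Lemma~\ref{lem:erg} shows that $R$ is ergodic.

The eigenvalues of $\sigma$ are invariants of $R$. The second largest has multiplicity $N$, and its ratio to the largest is $s$. Since $\beta_1-\beta_2$ is positive and strictly decreasing in $\lambda$, \eqref{eq:v1v2} shows that $s$ determines $\lambda$.

{\bf Step 2:} We use the classical characterization of coherent states by factorization (\cite{AFLP66}). Suppose that $f\neq0$ and that \eqref{eq:barg} is a product $f_1(w_1)\cdots f_d(w_d)$. A zero of some $f_i$ would force $f=0$, so $f=e^h$ for an entire function $h$. Differentiating in $w_1$ and $w_2$ shows that $h$ is affine. Hence $R\psi$ is a product vector if and only if $D\psi$ is a multiple of one of the coherent vectors $e_\zeta(w)=e^{\zeta\cdot w}$, $\zeta\in\C^N$.

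Let $u\in\Aut(R)$ and $\tilde u:=DuD^*$. As $u^{\otimes d}$ preserves product vectors, $\tilde ue_\zeta=c(\zeta)e_{z(\zeta)}$ with $c(\zeta)\neq0$. The Taylor coefficients of order $0$ and $1$ in $w$ show that $c$ and $z$ are holomorphic. From
\[ |\la e_\zeta,e_{\zeta'}\ra|^2=\|e_\zeta\|^2\|e_{\zeta'}\|^2e^{-|\zeta-\zeta'|^2} \]
it follows that $z$ is a euclidean isometry, hence a unitary map followed by a translation. So a product $u_0$ of a Weyl operator and a second quantized unitary acts on the rays $\C e_\zeta$ in the same way as $\tilde u$. The $e_\zeta$ are total, pairwise non-orthogonal eigenvectors of the unitary $u_0^*\tilde u$, which is therefore scalar. We conclude that
\[ uW(\xi)u^*=e^{i\ell(\xi)}W(S\xi) \]
for a real linear functional $\ell$ and a symplectic matrix $S$.

{\bf Step 3:} Conjugation with $u$ commutes with $\Phi$. By \eqref{eq:weyl}, this means that $S\beta=\beta S$, that $S$ is orthogonal, and that $\ell\circ\beta=\ell$. The last relation gives $\ell=0$. As $\beta_1\neq\beta_2$, the matrix $S$ is block diagonal. Being orthogonal and symplectic, it equals $\mathrm{diag}(O,O)$ for some $O\in\OO(N)$. Since the Weyl operators act irreducibly, $u\psi=\zeta\,\psi\circ O^{-1}$ for a scalar $\zeta$. Such an operator is an automorphism of $R$ if and only if $\zeta^{d-1}=1$.
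\end{proof}

\begin{thm}\label{thm:gauss} {\rm(Decomposition of the Gaussian representations)}
For $0<\lambda<\frac12$ and $N\geq1$, the commutant of $\kappa_{\lambda,N}$ is generated by $\OO(N)$, and
\[ L^2(\gamma)\cong\bigoplus_{\rho\in\widehat{\OO(N)}}E_\rho\otimes\cH_{\lambda,N,\rho}. \]
Each $\cH_{\lambda,N,\rho}$ carries a non-zero irreducible representation of $\cN_{d,d+1}$, and different triples $(\lambda,N,\rho)$ give inequivalent representations. The same holds for the restrictions to $V_{d,d+1}$.

In particular, $\kappa_{\lambda,1}$ is the sum of two inequivalent irreducible representations, on the even and on the odd functions. The constant function $1$ is cyclic for the first one.
\end{thm}

\begin{proof}
Combine Lemmas~\ref{lem:model} and \ref{lem:gaussvertex} with Theorems~\ref{thm:duality} and \ref{thm:rigid} and Proposition~\ref{prop:neretin}. For $G=\mu_{d-1}\times\OO(N)$, restriction identifies $\hat G_{d+1}$ with the dual of $\OO(N)$.
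\end{proof}

\section{Perspectives}
\label{sec:6}

We close with three problems that our methods leave open.

\subsection{Vertices that are not simple}

Theorem~\ref{thm:irred} decides irreducibility for all finite-dimensional vertices. We obtain the full decomposition only if there is an absorbing minimal invariant subspace. In general, the limit in Lemma~\ref{lem:Lambda} need not be scalar, and $\sigma$ need not be injective.

\begin{prob}
Let $R$ be a finite-dimensional vertex. Is the commutant of $\pi_{R,1}$ generated by the even contractions $S$ on $\cH$ with $S^{\otimes d}U=US$?
\end{prob}

\subsection{Groups that preserve an order}

The limit \eqref{eq:flip} exchanges distant branches, which is impossible in $F$ and $T$.

\begin{prob}
For which simple vertices do the representations $\pi_{R,\rho}$ remain irreducible on $T$, or on $F$?
\end{prob}

The same obstacle appears for the representations of the diffeomorphism group of the circle that Neretin constructed from the complementary series of $\mathrm{SL}_2(\R)$ (\cite{Ne82}).

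\begin{prob}
Are the even and odd parts of these representations irreducible?
\end{prob}

\appendix

\section{Invariant tensors}
\label{app}

Let $\fh$ be the Hilbert direct sum of finite-dimensional subspaces $\fh_t$, with projections $p_t$, and let $K:=\prod_t\U(\fh_t)$. This is a compact group, and we write $du$ for its Haar probability measure. The {\it blocks} of an operator $a\colon\fh^{\otimes m}\to\fh^{\otimes n}$ are the operators
\[ (p_{t_1}\otimes\cdots\otimes p_{t_n})\,a\,(p_{s_1}\otimes\cdots\otimes p_{s_m}). \]
Let $\cT(m,n)$ be the linear span of all blocks, with the inner product $\la a,b\ra:=\tr(a^*b)$. In particular, $\cT(0,0)=\C$. The group $K$ acts unitarily by $u.a:=u^{\otimes n}a(u^*)^{\otimes m}$, and every orbit in $\cT(m,n)$ spans a finite-dimensional space.

\begin{lem}\label{lem:SW}
We have $\cT(m,n)^K=0$ for $m\neq n$. The space $\cT(n,n)^K$ is spanned by the products of the projections $p_{t_1}\otimes\cdots\otimes p_{t_n}$ with ordinary permutations of the factors.
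\end{lem}

\begin{proof}
The blocks of an invariant operator are invariant. Invariance under the center of $K$ forces a block to vanish unless $(t_i)$ is a rearrangement of $(s_i)$. After composition with permutations, it then lies in $\bigotimes_t\End_{\U(\fh_t)}(\fh_t^{\otimes n_t})$ for certain $n_t$. By Schur--Weyl duality, each factor is spanned by permutations.
\end{proof}

For finite-dimensional $\fh$, the following result is contained in \cite[Thm.~1]{Sc08}.

\begin{prop}\label{prop:schrijver}
Let $\cA(m,n)\subseteq\cT(m,n)$, $m,n\geq0$, be linear subspaces containing $\cT(m,n)^K$. Suppose that the family $\cA$ is stable under composition, tensor products, adjoints and the partial trace over the first factor. Let $G\subseteq K$ be the subgroup fixing $\cA$ pointwise. Then $\cA=\cT^G$.
\end{prop}

\begin{proof}
Let $\mathcal F\subseteq C(K)$ be spanned by the functions $u\mapsto\la u.y,a\ra$, where $a\in\cA(k,l)$, $y\in\cT(k,l)$ and $k,l\geq0$. Stability under tensor products and adjoints makes $\mathcal F$ a unital $*$-algebra. Its elements are constant on the cosets $Gu$. They separate these cosets, because $u^{-1}.a=v^{-1}.a$ for all $a\in\cA$ implies $vu^{-1}\in G$. By the Stone--Weierstra\ss{} Theorem, $\mathcal F$ is dense in $C(G\backslash K)$.

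Fix $x\in\cT(m,n)^G$. We claim that
\begin{equation}\label{eq:avg}
\int_Kf(u)\,u.x\,du\in\cA(m,n)\quad\mbox{ for }\quad f\in C(G\backslash K).
\end{equation}
All these integrals lie in the finite-dimensional span of $K.x$, so it suffices to treat $f(u)=\la u.y,a\ra$. The operator $w:=\int_Ku.(y^*\otimes x)\,du$ is $K$-invariant, hence lies in $\cA$. Choose a projection $q\in\cT(n,n)^K$ with $qx=x$. Then $\cA$ contains
\[ (a\otimes q)w=\int_Ka(u.y)^*\otimes u.x\,du. \]
Its partial trace over the first $l$ factors is the integral in \eqref{eq:avg}, which proves the claim.

For $\epsilon>0$, the set $\{u\in K : \|u.x-x\|<\epsilon\}$ is open, non-empty and invariant under left multiplication by $G$. So it supports a function $0\leq f\in C(G\backslash K)$ with integral $1$. By \eqref{eq:avg}, $x$ lies within distance $\epsilon$ of the finite-dimensional space $\cA(m,n)\cap\mathrm{span}(K.x)$. Hence $x\in\cA(m,n)$.
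\end{proof}

\begin{lem}\label{lem:orbits}
Let $R,R'\colon\fh\to\fh^{\otimes d}$ be contractions. Suppose that
\[ \la w,b_1\otimes\cdots\otimes b_k\ra=\la w,b_1'\otimes\cdots\otimes b_k'\ra \]
whenever $b_1,\ldots,b_k$ are blocks of $R$ or $R^*$, the $b_i'$ are the corresponding blocks of $R'$ or $R'^*$, and $w\in\cT^K$ has the same type as these tensor products. Then $R'\in K.R$.
\end{lem}

\begin{proof}
The contractions $\fh\to\fh^{\otimes d}$ form a compact space in the weak operator topology, and $K$ acts continuously on it. The functions $R\mapsto\la y,b_1\otimes\cdots\otimes b_k\ra$ with $y\in\cT$ and $k\geq0$ span the algebra of polynomials in the matrix entries and their conjugates. This algebra is dense in the continuous functions. Averaging such a function over $K$ replaces $y$ by an element of $\cT^K$. So the images of the Haar measure under $u\mapsto u.R$ and $u\mapsto u.R'$ coincide. Their supports are the two orbits.
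\end{proof}

\end{document}
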